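\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\DD{{\mathbb D}}
\def\A{{\mathcal A}}
\def\H{{\mathcal H}}
\def\m{{\mathfrak m}}
\def\eps{\varepsilon}

\title{Cohen--Macaulay age algebras\\[3pt]
\large Algèbres d'âge de Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the relational structures with a finite monomorphic
decomposition whose age algebra is Cohen--Macaulay, which solves a problem of
Pouzet and Thiéry. The criterion involves explicit finite chain complexes,
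which we realize by Laurent polynomials. It gives a short proof of the
Garsia--Wallach theorems, and shows that the ring of cyclic quasi-symmetric
polynomials in $k$ variables is Cohen--Macaulay only for $k\le 3$.

\medskip
\noindent{\bf Résumé.}
Nous caractérisons les structures relationnelles à décomposition monomorphe
finie dont l'algèbre d'âge est de Cohen--Macaulay, ce qui résout un problème de
Pouzet et Thiéry. Le critère porte sur des complexes finis explicites, réalisés
par des polynômes de Laurent.
\end{abstract}

\section*{Version française abrégée}

Soit $R$ une structure relationnelle ayant un nombre fini de composantes
monomorphes, dont $k$ sont infinies. Une sous-structure finie est codée par un
mot, la suite des tailles de ses traces sur les composantes. En faisant tendre
certaines lettres vers l'infini, on obtient des \emph{cellules}
(Définition~\ref{cell}), qui engendrent un complexe $D$
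(Définition~\ref{cx}). L'algèbre d'âge est de Cohen--Macaulay si et seulement
si $R$ est \emph{séparée} (Définition~\ref{sep}) et si l'homologie de $D$ est
nulle en degrés $<k$ (Théorème~\ref{main}).

La preuve représente les cellules par des polynômes de Laurent à supports
disjoints (\ref{P}), et montre que le complexe obtenu calcule la cohomologie
locale. On en déduit un critère fini pour les groupoïdes de permutations
(Corollaire~\ref{groupoid}), la profondeur de l'anneau des polynômes
quasi-symétriques cycliques (Corollaire~\ref{cyclic}), et une nouvelle preuve
des théorèmes de Garsia et Wallach (Corollaire~\ref{GW}).

\section{Introduction}

Invariant rings of finite permutation groups, quasi-symmetric polynomials and
Hivert's $r$-quasi-symmetric polynomials \cite{Hiv} all occur as \emph{age
algebras}, the graded algebras attached by Cameron \cite{Cam} to relational
structures. All three are Cohen--Macaulay, the first by classical invariant
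theory and the other two by theorems of Garsia and Wallach \cite{GW1,GW2}. So
are the orbit algebras of permutation groups with polynomial profile \cite{FT},
but general age algebras are not. Pouzet and Thiéry \cite{PT1,PT2} singled out
a class of structures which covers the first three examples, those with a finite
monomorphic decomposition, and determined when their age algebra is finitely
generated. The first problem stated in \cite{PT2} asks for a combinatorial
characterization of the Cohen--Macaulay property in this class, with a new proof
of the theorem of \cite{GW1} as an expected consequence.

This Note gives such a characterization (Theorem~\ref{main}), together with a
formula for the depth. The construction resembles that of Novelli and Thibon \cite{NT}, who
realize an abstractly defined algebra by sums over disjoint sets of words, the
operations being governed by the occurrences of the greatest letter. Our words
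are exponent vectors, their greatest letters are made infinite, and the object
to be realized is a chain complex.

The answer is modelled on Reisner's criterion and Hochster's formula for
Stanley--Reisner rings \cite[\S5.3]{BH}, extended to simplicial posets in
\cite{Duv}. The use of quotient complexes for invariant rings goes back to
\cite{GS}, and our sign convention for cells with automorphisms is the one of
\cite{CGP}. The new difficulty is that an age algebra may have nilpotents, and
may group together monomials whose exponents are not rearrangements of each
other.

Throughout, $\K$ is a field of characteristic zero. As in \cite{PT2},
Cohen--Macaulay algebras are required to be finitely generated. For local
cohomology we refer to \cite[\S3.5]{BH}.

\section{The cells of a relational structure}

Let $R$ be a relational structure on a set $E$. A subset $Y$ of $E$ is
\emph{monomorphic} if any two finite sets of the same size which agree outside
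$Y$ induce isomorphic substructures. We recall from \cite[\S1]{PT2} that the
maximal monomorphic subsets, which we call \emph{components}, partition $E$. Two
points $p,q$ lie in the same component iff $A\cup\{p\}$ and $A\cup\{q\}$ induce
isomorphic substructures for every finite $A$ avoiding $p$ and $q$. Having a
finite monomorphic decomposition means having finitely many components. We
assume this, and denote them by $E_1,\dots,E_m$, the infinite ones being
$E_1,\dots,E_k$.

Let $\DD$ be the set of $d\in\N^m$ with $d_i\le|E_i|$ for all $i$. Up to
isomorphism, the substructure $R[d]$ induced on a set with $d_i$ points in each
$E_i$ depends only on $d$. We write $d\sim d'$ if $R[d]\simeq R[d']$, and call
the classes \emph{types}. By \cite[\S1]{PT2}, the age algebra $\A$ of $R$ is the
subalgebra of
$$B=\K[x_1,\dots,x_m]\big/\big(x_i^{|E_i|+1}:i>k\big)$$
whose basis consists of the sums $\mu_\tau=\sum_{d\in\tau}x^d/d!$, one for each
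type $\tau$. We put $\m=\A_{>0}$. The number of substructures of type $\tau$ in
$R[d]$ is the polynomial
$$p_\tau(d)=\sum_{u\in\tau}\prod_i\binom{d_i}{u_i},$$
and $d\sim d'$ iff $p_\tau(d)=p_\tau(d')$ for all $\tau$.

\begin{definition}\label{sep}
$R$ is \emph{separated} if, for all $1\le a<b\le k$, the set $E_a\cup E_b$ has
two finite subsets of the same size which induce non-isomorphic substructures.
\end{definition}

The points of $R[d]$ lying in a given $E_i$ form a \emph{trace}. Each component
of the finite structure $R[d]$ is a union of traces. If $R$ is separated, then
for $a\neq b$ in $\{1,\dots,k\}$ there are $s,t$ with
$(s+1)\eps_a+t\eps_b\not\sim s\eps_a+(t+1)\eps_b$, where the $\eps_i$ are the
unit vectors. Hence there is an integer $L$, larger than all the finite $|E_i|$,
such that
\begin{equation}\label{L}
\text{a component of any $R[d]$ contains at most one trace with $\ge L$ points.}
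\end{equation}

For a tuple $T=(t_1,\dots,t_j)$ of distinct elements of $\{1,\dots,k\}$ and
$n\in\Z^j$, put $nT=\sum_i n_i\eps_{t_i}$. An integer $N$ also stands for
$(N,\dots,N)$, and vectors are compared entrywise. We say that $n$ is
\emph{large} if all its entries are large, and \emph{spread} if their mutual
distances are large as well. A polynomial which vanishes at all spread $n$ is
zero.

\begin{definition}\label{cell}
A \emph{presentation} is a pair $(T,v)$, where $v\in\Z^m$ satisfies
$0\le v_i\le|E_i|$ for $i\notin T$. Two presentations with $|T|=|T'|=j$ are
equivalent if $v+nT\sim v'+nT'$ for all large $n$. The classes are the
\emph{$j$-cells} of $R$.
\end{definition}

Thus $0$-cells are types. Equivalence means that
\begin{equation}\label{polyid}
p_\tau(v+nT)=p_\tau(v'+nT')\quad\text{identically in $n$, for all $\tau$.}
\end{equation}
The group $\mathfrak S_j$ acts on $j$-cells by reordering $T$. The group $\Z^j$
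acts by translation, $\sigma+n$ being the cell of $(T,v+nT)$.

Suppose that $R$ is separated. Let $K_i$ be the component of $R[v+nT]$ which
contains the trace of $E_{t_i}$. When $n$ grows, components can only split. So
for large $n$ the $K_i$ are distinct, and $K_i$ consists of this trace and a
fixed set of $a_i<mL$ other points. We call
$$w_i=v_{t_i}+a_i\qquad(1\le i\le j)$$
the \emph{weights}, and say that $(T,v)$ is \emph{reduced} if all the $a_i$
vanish.

\begin{lemma}\label{rigid}
Let $R$ be separated and let $\sigma$ be the cell of $(T,v)$.

{\rm(i)} The weights depend only on $\sigma$. The cell $\sigma$ has finitely
many presentations, and at least one of them is reduced.

{\rm(ii)} For all large $n$, the type of $v+nT$ is
$\{v'+nT':(T',v')\in\sigma\}$.
\end{lemma}

\begin{proof}
(i) For spread $n$, the only component whose size is close to $n_i$ is $K_i$,
and $|K_i|=w_i+n_i$. Hence $w_i$ depends only on $\sigma$. So does the sum of
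the entries of $v$. Since $0\le a_i<mL$, this leaves finitely many choices for
$v$. Finally, $K_i$ remains monomorphic when $n$ increases, so its $a_i$ extra
points may be exchanged for points of $E_{t_i}$ without changing the type. The
resulting presentation of $\sigma$ has $v_{t_i}=w_i$, and is therefore reduced.

(ii) One inclusion follows from (\ref{polyid}) and (i). For the other, let
$n\ge N$ and let $\theta:R[v+nT]\to R[d]$ be an isomorphism. If $N$ is large,
(\ref{L}) shows that the component $\theta(K_i)$ consists of the trace of some
infinite $E_{t'_i}$ and fewer than $mL$ other points. The $t'_i$ are distinct,
and $d=v'+nT'$ where $(T',v')$ belongs to a finite set independent of $n$.

All but fewer than $mL$ points of the trace of $E_{t_i}$ are sent into
$E_{t'_i}$. Removing $h_i$ such points, we get
$$v+(n-h)T\sim v'+(n-h)T'\qquad\text{for }0\le h_i\le v_{t_i}+N-mL .$$
For each member of the finite set which is not in $\sigma$, fix one identity
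(\ref{polyid}) that fails. If $N$ is large enough, it cannot hold on a grid of
this size. Hence $(T',v')\in\sigma$.
\end{proof}

Finite generation is the subject of the main theorem of \cite{PT2}. For
completeness, we derive the version needed here.

\begin{proposition}\label{fg}
$\A$ is finitely generated iff $R$ is separated. In that case $B$ is a finite
$\A$-module, so that $\dim\A=k$.
\end{proposition}

\begin{proof}
Let $R$ be separated. For each nonempty $T$ and for $N$ large,
Lemma~\ref{rigid} shows that $NT$ is the only vector of its type $\tau$ with
support in $T$. Hence $\mu_\tau$ does not vanish at any point whose nonzero
coordinates are exactly those indexed by $T$. Over the algebraic closure of
$\K$, these finitely many $\mu_\tau$ thus have the origin as their only common
zero. So $B$ is finite over the algebra they generate, and so is $\A$.

Suppose now that Definition~\ref{sep} fails for $E_1\cup E_2$. As $E_1$ and
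$E_2$ are distinct components, there is $c\in\DD$, with $c_1=c_2=0$, such that
the type of $c+s\eps_1+t\eps_2$ is not a function of $s+t$. Take $c$ minimal;
then $c\ne0$. For $f\in\A$ and $u\le c$, let $f_u\in\K[x_1,x_2]$ be the
coefficient of $x^u$ in $f$. By minimality, $f_u\in\K[x_1+x_2]$ for $u\ne c$.
Hence $(fg)_c\equiv f_cg_0+f_0g_c$ modulo $\K[x_1+x_2]$. If $\A$ were finitely
generated, all the $f_c$ would lie in a finitely generated
$\K[x_1+x_2]$-module. The number of types of $c+s\eps_1+t\eps_2$ with
$s+t=\ell$ would then be bounded independently of $\ell$. But some
$p_\tau(c+s\eps_1+t\eps_2)$ is not a polynomial in $s+t$, and for large $\ell$
it takes at least $(\ell+1)/\deg p_\tau$ values at these points.
\end{proof}

Let $R$ be separated, and let $(T,v)$ be a reduced presentation of $\sigma$. If
$w_i\ge0$, the \emph{face} $\partial_i\sigma$ is the cell of
$(T\setminus t_i,v)$. Setting $n_i=0$ in (\ref{polyid}) shows that any
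presentation of $\sigma$ with $v_{t_i}\ge0$ gives the same cell. The weights of
$\partial_i\sigma$ are at least the corresponding weights of $\sigma$. We call
the face \emph{regular} if the negative ones remain negative.

\begin{definition}\label{cx}
Let $D_j$ be the vector space spanned by the $j$-cells, modulo the relations
$\pi\sigma=\operatorname{sgn}(\pi)\sigma$ for $\pi\in\mathfrak S_j$. We set
$$\partial\sigma=\sum_i(-1)^{i-1}\,\partial_i\sigma\,,$$
the sum being over the $i$ such that $w_i\ge0$ and $\partial_i\sigma$ is
regular.
\end{definition}

That $\partial^2=0$ will follow from Lemma~\ref{dual}. Define the \emph{root} of
$\sigma$ by deleting from $T$, in a reduced presentation, all the $t_i$ with
$w_i\ge0$. This is a cell, considered up to reordering. By (\ref{polyid}), it is
well defined and does not change on passing to a regular face. By
Lemma~\ref{rigid}(i), only finitely many cells have a given root $\gamma$. Hence
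$D=\bigoplus_\gamma D^\gamma$ with each $D^\gamma$ finite-dimensional. These
complexes, infinite in number in general, play the part of the links in
Reisner's criterion.

\begin{theorem}\label{main}
Let $R$ have finitely many components, $k$ of them infinite. Its age algebra is
Cohen--Macaulay if and only if $R$ is separated and $H_i(D^\gamma)=0$ for all
$\gamma$ and all $i<k$. More precisely, if $R$ is separated, then
\begin{equation}\label{hoch}
H^i_\m(\A)\simeq\bigoplus_\gamma H_i(D^\gamma)^*\qquad(i\ge0),
\end{equation}
and the depth of $\A$ is the least $i$ such that $H_i(D)\ne0$.
\end{theorem}

For example, let $R$ be the disjoint union of an infinite edgeless graph $E_1$
and an infinite clique $E_2$. A single point of $E_2$ cannot be told from a point
of $E_1$, so the presentation $((1),(s,1))$ has weight $s+1$. The $2$-cell
$((1,2),(-1,1))$ has only one face, which has weight $0$ and is not regular. This
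cell is therefore a cycle.

\section{Realization by Laurent polynomials}

By Proposition~\ref{fg}, and since the depth is the least $i$ with
$H^i_\m(\A)\ne0$, it remains to prove (\ref{hoch}). We assume that $R$ is
separated.

Consider families $f=(f_T)$, indexed by the tuples $T$ of length $j$, with
$f_T\in B[x_t^{-1}:t\in T]$. The alternating families form the \v Cech complex of
$B$, with differential
$$(\delta f)_T=\sum_i(-1)^{i-1}f_{T\setminus t_i}\,.$$
The monomials $x^v$ allowed in $f_T$ correspond exactly to the presentations
$(T,v)$. We normalize their coefficients with the Roman factorials \cite{LR},
$$[e]=e!\quad(e\ge0),\qquad [e]=\frac{(-1)^{e+1}}{(-e-1)!}\quad(e<0),$$
and define $f(T,v)$ as $\prod_{i=1}^m[v_i]$ times the coefficient of $x^v$ in
$f_T$.

A presentation is \emph{regular} if there is no $i$ with $v_{t_i}<0\le w_i$.
Reduced presentations are regular. We call $f$ \emph{invariant} if $f(T,v)$
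vanishes at irregular presentations and depends only on the cell at regular
ones. Let $C^j$ be the space of invariant alternating families. It may be
identified with the space of finitely supported linear forms on $D_j$, and
$C^0=\A$.

\begin{lemma}\label{dual}
The differential $\delta$ maps $C^{j-1}$ to $C^j$, and is the transpose of
$\partial$.
\end{lemma}

\begin{proof}
Let $f\in C^{j-1}$ and $(T,v)\in\sigma$. Then
$$(\delta f)(T,v)=\sum_{i:\,v_{t_i}\ge0}(-1)^{i-1}f(T\setminus t_i,v),$$
and $(T\setminus t_i,v)$ is a presentation of $\partial_i\sigma$. If $(T,v)$ is
irregular, so are all these presentations, because weights do not decrease on
passing to a face. If $(T,v)$ is regular, then $v_{t_l}$ and $w_l$ are negative
for the same indices $l$. In that case $(T\setminus t_i,v)$ is regular iff the
face $\partial_i\sigma$ is, and the sum equals $f(\partial\sigma)$.
\end{proof}

\begin{lemma}\label{module}
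Each $C^j$ is stable under multiplication by $\A$.
\end{lemma}

\begin{proof}
Write $(w)_a=w(w-1)\cdots(w-a+1)$. This equals $[w]/[w-a]$, except when
$w-a<0\le w$, where it is zero. Hence the invariant families have a basis
$(P_\sigma)$, with disjoint supports, given by
\begin{equation}\label{P}
(P_\sigma)_T=\sum_{v:\,(T,v)\in\sigma}\ \prod_{i=1}^j(w_i)_{a_i}\;
\frac{x^v}{\prod_{i\notin T}v_i!}\,.
\end{equation}
For a family $g$, let $g\langle T,v\rangle$ be $\prod_{i\notin T}v_i!$ times the
coefficient of $x^v$ in $g_T$. Then $g$ is invariant iff
\begin{equation}\label{inv}
g\langle T,v\rangle=\prod_i(w_i)_{a_i}\;g\langle T',v'\rangle
\end{equation}
whenever $(T',v')$ is a reduced presentation equivalent to $(T,v)$. Here $w$ and
$a$ are those of $(T,v)$.

Fix $\varphi\in\A$, a $j$-cell $\sigma$, and two such presentations. We must
prove (\ref{inv}) for $g=\varphi P_\sigma$. Consider instead the same relation
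for $g=\varphi P_{\sigma+n}$ and the presentations $(T,v+nT)$ and $(T',v'+nT')$.
Translation adds $n$ to the weights and does not change the $a_i$. By (\ref{P}),
both sides are therefore polynomials in $n\in\Z^j$, and we may assume that $n$
is spread.

Lemma~\ref{rigid}(ii) and (\ref{P}) then show that the sum
$\sum_U(P_{\sigma+n})_U$ over all tuples $U$ is a scalar multiple of one
$\mu_\tau$. So $h=\sum_Ug_U$ belongs to $\A$. As $n$ is spread, only $g_T$
contributes to the coefficient $h_d$ of $x^d$ for $d=v+nT$, and only $g_{T'}$
contributes to $h_{d'}$ for $d'=v'+nT'$. Since $d\sim d'$, we have
$d!\,h_d=d'!\,h_{d'}$. Dividing by $\prod_i(v_{t_i}+n_i)!$ gives the required
relation.
\end{proof}

Thus $C$ is a complex of $\A$-modules. We now cut it into ordinary \v Cech
complexes. Let $\H$ be a \emph{hereditary} set of types, that is, one closed
under taking substructures. A cell \emph{lies in} $\H$ if the type of $v+nT$
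belongs to $\H$ for all large $n$. If the cell of $(T,v)$ does not lie in $\H$,
the same holds after increasing $v$ or enlarging $T$. Hence the elements of $C$
which vanish on the cells lying in $\H$ form a subcomplex of $\A$-modules
$F(\H)$.

\begin{lemma}\label{layer}
If $\H\ne\emptyset$, there are a hereditary set $\H'\subsetneq\H$, a tuple $T$
and an integer $N$ such that $F(\H')/F(\H)$ is isomorphic, as a complex of
$\A$-modules, to a direct summand of the \v Cech complex of
$$M=x^{NT}\,\K[x_t:t\in T]$$
with respect to the $x_t$, $t\in T$. Here $\varphi\in\A$ acts through the
polynomial $\varphi|_T$ obtained by setting the other variables to zero.
\end{lemma}

\begin{proof}
By Dickson's lemma, the vectors whose type is in $\H$ form a finite union of
\emph{boxes}
$$\{d\in\DD: d\le c+nT\text{ for some }n\},$$
where $c$ vanishes on $T$. Choose one of these boxes whose set of types is
maximal for inclusion. This set does not change if $(T,c)$ is translated or
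replaced by an equivalent presentation. We may thus assume that $(T,c)$ is a
reduced presentation of a cell $\sigma$ with all weights zero. Let $\Gamma$ be
the group of permutations $\pi$ such that $(\pi T,c)\in\sigma$. Take $N$ large,
and let $\mathcal U$ be the set of types of the vectors $c+nT$ with $n\ge N$.

Suppose that $(T',v')\in\sigma$, that $n\ge N$, and that $v'+nT'$ is in the box
of $(T,c)$. Since $N$ is large, $T'$ is a reordering of $T$. The entries of $v'$
outside $T$ are bounded by those of $c$, and their sum is
$\sum_ic_i+\sum_ia_i$, the $a_i$ being those of $(T',v')$. This forces $v'=c$.
Together with Lemma~\ref{rigid}(ii), we obtain:
\begin{itemize}
\item[(a)] if $u$ is in the box of $(T,c)$ and $R[u]$ contains a copy of
$R[c+NT]$, then $u=c+nT$ with $n\ge N$;
\item[(b)] for $n,n'\ge N$, we have $c+nT\sim c+n'T$ iff $n'\in\Gamma n$.
\end{itemize}

Now let $R[d]$ be any member of $\H$ which contains a copy of $R[c+NT]$. Then
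$d\ge v'+NT'$ for some $(T',v')\in\sigma$. As $N$ is large, a box of our finite
union which contains $d$ is unbounded in all the directions of $T'$. It
therefore contains all the types of the box of $(T,c)$, and no others, by
maximality. By (a), the type of $d$ is in $\mathcal U$. It follows that
$\H'=\H\setminus\mathcal U$ is hereditary.

Next, consider the presentations
\begin{equation}\label{std}
(T_0,\;c+uT),\qquad\text{with $T_0$ a tuple of entries of $T$, and $u_i\ge N$
whenever $t_i\notin T_0$.}
\end{equation}
Their cells lie in $\H$ but not in $\H'$. Conversely, if the cell of $(T_1,v_1)$
lies in $\H$ but not in $\H'$, then for large $n$ the vector $v_1+nT_1$ is
equivalent to some $c+n'T$ with $n'\ge N$. Lemma~\ref{rigid}(ii), applied to this
cell, provides a presentation of the form (\ref{std}). The presentations
(\ref{std}) are reduced, because each trace of an $E_t$, $t\in T$, is a component
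of $R[c+n'T]$ when $n'\ge N$. By (b), applied after a spread translation along
$T_0$, two of them are equivalent iff an element of $\Gamma$ maps one to the
other.

For $f\in F(\H')$ and $T_0$ as in (\ref{std}), regard $f_{T_0}$ as a polynomial
in the variables $x_i$, $i\notin T$, and let $\rho(f)_{T_0}$ be the coefficient
of $x^c$. By (a), $\rho(f)$ belongs to the \v Cech complex of $M$, and the
coefficients of the proper divisors of $x^c$ vanish. Hence
$\rho(\varphi f)=\varphi|_T\,\rho(f)$. Moreover, $\rho$ commutes with $\delta$.
By the previous paragraph, its kernel is $F(\H)$ and its image is the subcomplex
of $\Gamma$-invariants. This image contains $x^{NT}$ in degree $0$ and is stable
under $\A$, so each $\varphi|_T$ is $\Gamma$-invariant. Averaging over $\Gamma$
is therefore an $\A$-linear projection onto the image.
\end{proof}

We can now prove (\ref{hoch}). By Dickson's lemma, there is no infinite strictly
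decreasing sequence of hereditary sets. Starting from the set of all types,
Lemma~\ref{layer} thus gives a finite filtration of $C$. By
Proposition~\ref{fg}, the ring $\K[x_t:t\in T]$ is finite over $\A$. On its
modules, local cohomology with respect to $\m$ is therefore local cohomology
with respect to the ideal $(x_t:t\in T)$. So the \v Cech complex of $M$ has two
properties:
\begin{itemize}
\item its terms of degree $j\ge1$ have zero local cohomology, since some $x_t$
is invertible on each of their summands;
\item its cohomology modules are $\m$-torsion.
\end{itemize}
Both properties pass to direct summands and to extensions, so they hold for $C$.
The first shows that the local hypercohomology of $C$ is
$H^*_\m(C^0)=H^*_\m(\A)$. The second shows that it is $H^*(C)$. Finally,
$H^i(C)=\bigoplus_\gamma H_i(D^\gamma)^*$ by Lemma~\ref{dual}. This completes the
proof of Theorem~\ref{main}.

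\section{Permutation groupoids and quasi-symmetric polynomials}

Let $G$ be a relational structure on $\{1,\dots,k\}$. Denote by $\K[X]^G$ the
ring of polynomials in which $x_{i_1}^{e_1}\cdots x_{i_s}^{e_s}$ and
$x_{j_1}^{e_1}\cdots x_{j_s}^{e_s}$, with all $e_l>0$, have the same coefficient
whenever $i_l\mapsto j_l$ is a local isomorphism of $G$. These are the invariant
rings of permutation groupoids studied in \cite{PT2}. The ring $\K[X]^G$ is the
age algebra of the structure $R$ obtained by replacing each point $i$ by an
infinite set $E_i$, and adding the equivalence relation with classes $E_i$.

For a tuple $\alpha$ of $s\ge0$ distinct points of $G$, we define a complex
$\Lambda^\alpha$. In degree $p$, it is spanned by the tuples
$(\beta,y_1,\dots,y_p)$ of distinct points such that $\alpha\mapsto\beta$ is a
local isomorphism. Tuples related by a local isomorphism are identified, and
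they are antisymmetric in the $y_i$. The boundary omits $y_i$ with the sign
$(-1)^{i-1}$. There are only finitely many such complexes.

\begin{corollary}\label{groupoid}
The depth of $\K[X]^G$ is the least value of $|\alpha|+p$ such that
$H_p(\Lambda^\alpha)\ne0$. In particular, $\K[X]^G$ is Cohen--Macaulay iff
$H_p(\Lambda^\alpha)=0$ for all $\alpha$ and all $p<k-|\alpha|$.
\end{corollary}

\begin{proof}
Because of the equivalence relation, $R$ is separated, all presentations are
reduced and all faces are regular. A cell is a pair $(T,v)$, up to local
isomorphisms defined on $T\cup\operatorname{supp}v$. So $D$ splits according to
the isomorphism type of the support of $v$, labelled by the entries of $v$.

Enumerate this support as a tuple $\alpha$. The tuple $T$ consists of all the
points with a negative label, any subset of the set $P$ of points with a
positive label, and further points $y_1,\dots,y_p$. The corresponding summand of
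$D$ is thus obtained from the tensor product of $\Lambda^\alpha$ with the complex
of all subsets of $P$. One shifts it by the number of negative labels, and takes
coinvariants for a signed action of the finite group of label-preserving
automorphisms. If $P\ne\emptyset$, the result is acyclic. If $P=\emptyset$, its
homology in degree $|\alpha|+p$ is a quotient of $H_p(\Lambda^\alpha)$, and
equals it when the labels are distinct.
\end{proof}

When $G$ is a cyclic order, $\K[X]^G$ is the ring of cyclic quasi-symmetric
polynomials, the version in $k$ variables of the ring introduced in \cite{AGRR}.
The following consequence appears to be new.

\begin{corollary}\label{cyclic}
The ring of cyclic quasi-symmetric polynomials in $k$ variables has depth
$\min(k,3)$. It is therefore a free module over the symmetric polynomials iff
$k\le3$.
\end{corollary}

\begin{proof}
Let $Y$ be the complex with one generator in each degree $p\ge0$, the boundary
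being multiplication by $\sum_{i=1}^p(-1)^{i-1}$. It is acyclic. If
$s=|\alpha|\ge1$, a generator of $\Lambda^\alpha$ is determined by the numbers of
points $y_i$ in the $s$ arcs cut out by $\beta$. So $\Lambda^\alpha$ is the part
of degree $\le k-s$ of $Y^{\otimes s}$, and has no homology below degree $k-s$.

If $s=0$, there is one generator in each degree $p\le k$. For even $p>0$ it
vanishes, since rotation is then an odd permutation. The generators of degrees
$0$ and $1$ cancel, so $H_p\ne0$ exactly when $p$ is odd and $3\le p\le k$. The
last assertion follows because the elementary symmetric polynomials form a
homogeneous system of parameters.
\end{proof}

We end with the application foreseen in \cite{PT2}. For $r\ge1$, a polynomial is
\emph{$r$-quasi-symmetric} \cite{Hiv} if two monomials have the same coefficient
whenever their exponent words are rearrangements of each other with the same
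subword of letters $\ge r$. The case $r=1$ is that of quasi-symmetric
polynomials. The statement below is due to Garsia and Wallach \cite{GW1,GW2};
only the proof is new.

\begin{corollary}\label{GW}
The ring of $r$-quasi-symmetric polynomials in $k$ variables is
Cohen--Macaulay, and hence free over the symmetric polynomials.
\end{corollary}

\begin{proof}
Take infinite sets $E_1,\dots,E_k$, the equivalence relation with these classes,
and the $2r$-ary relation which holds for $r$ distinct points of $E_a$ followed
by $r$ distinct points of $E_b$, where $a<b$. The age algebra is the ring in
question. Again $R$ is separated, all presentations are reduced and all faces are
regular.

Encode a cell by listing $T$ in increasing order and putting a hat on the
letters of $v$ indexed by $T$. Then replace each unhatted letter $a<r$ by a
central variable $z_a$. This identifies $D$ with the part of total degree $k$ of
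$$\K\langle\,\hat a\ (a\in\Z),\ \ a\ (a\ge r)\,\rangle\otimes
\K[z_0,\dots,z_{r-1}].$$
The homological degree is the number of hats. The boundary is the odd derivation
which kills the unhatted letters and the $z_a$, and sends $\hat a$ to $0$, $z_a$
or $a$ according as $a<0$, $0\le a<r$ or $a\ge r$.

The words containing some $a$ or $\hat a$ with $a\ge r$ span a direct summand.
It is acyclic, since the first such letter contributes a tensor factor
$\hat a\mapsto a$. There remains $W\otimes\K[z]$, where $W$ is the free algebra
on the $\hat a$ with $a<r$. On it, $\partial=\sum_{a=0}^{r-1}z_a\iota_a$, where
$\iota_a$ is the odd derivation with $\iota_a(\hat b)=\delta_{ab}$.

Let $\lambda_a$ be left multiplication by $\hat a$. The $\iota_a$ anticommute and
have square zero, and $\iota_a\lambda_b+\lambda_b\iota_a=\delta_{ab}$. Putting
$W_a=\bigcap_{a\le b<r}\ker\iota_b$, so that $W_r=W$, we get
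$W_{a+1}=W_a\oplus\lambda_aW_a$. Hence
$$W=\bigoplus_{r>a_1>\dots>a_p\ge0}\lambda_{a_1}\cdots\lambda_{a_p}W_0\,,$$
and $W\otimes\K[z]$ is the tensor product of $W_0$ with the Koszul complex of
$z_0,\dots,z_{r-1}$. Its homology is concentrated in degree zero with respect to
the $z_a$. In total degree $k$, this is homological degree $k$, and
Theorem~\ref{main} applies.
\end{proof}

\end{document}
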